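\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\mk}{\mathsf{mk}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\fold}[1]{\langle #1\rangle}
\newcommand{\cmd}[1]{\mathsf{#1}}

\begin{document}
\title{Pumping Collapsible Pushdown Systems\\ without Finite Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Kartzow and Parys proved a pumping lemma for finitely branching collapsible
pushdown graphs. We prove a pumping lemma with the same, optimal, bound for the
word languages of arbitrary nondeterministic collapsible pushdown systems. It
implies theirs, and it shows that their examples separate the levels of the
hierarchy even up to trace equivalence. We also show that the pumping lemma which
Asada and Kobayashi derived from a conjectured higher-order Kruskal theorem fails
on all sufficiently high levels. In particular, their conjecture is false.
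\end{abstract}

\section{Introduction}

Higher-order pushdown systems go back to Maslov \cite{Mas}. Hague et al.\
\cite{HMOS} added the collapse operation and obtained a machine model for
unrestricted higher-order recursion schemes. Kartzow and Parys \cite{KP} separated
the levels of the resulting hierarchies of graphs and trees by a pumping lemma.
Their lemma requires that the $\varepsilon$-contraction of the configuration graph
be finitely branching. As they point out, this prevents its use for word
languages, since a nondeterministic acceptor may branch infinitely.

We remove this hypothesis. A \emph{level $n$ language} is a language accepted by a
nondeterministic collapsible pushdown system of level $n\geq1$, with no
restriction on $\varepsilon$-transitions. Suppose that some letters of the
alphabet are \emph{marked}. The \emph{marked part} $\mk(w)$ of a word $w$ is
obtained by deleting all other letters. We write $u\sqsubseteq v$ if $u$ is a
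scattered subword of $v$, and we let $\exp_0(x)=x$ and
$\exp_{k+1}(x)=2^{\exp_k(x)}$.

\begin{theorem}\label{thm:main}
For every level $n$ language $L$ there is a constant $C$ with the following
property. If $w\in L$ contains $m$ marked letters and
$|w|\geq\exp_{n-1}((m+1)\cdot C)$, then some word $u\sqsupseteq\mk(w)$ is the
marked part of infinitely many words of $L$.
\end{theorem}

The bound is optimal up to the constant, because
$\{1^i0^{\exp_{n-1}(i)}\mid i\in\mathbb N\}$ is a level $n$ language. The main
theorem of \cite{KP} is a consequence.

\begin{corollary}[\cite{KP}]\label{cor:KP}
Let $\mathcal G$ be a finitely branching $\varepsilon$-contraction of a level $n$
collapsible pushdown graph. There is a constant $C$ such that the following holds
whenever a configuration $c$ is reached from the initial one by a path of length
$m$. If some path of length at least $\exp_{n-1}((m+1)\cdot C)$ leads from $c$ to
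the control state $q$, then infinitely many paths do.
\end{corollary}

\begin{corollary}\label{cor:strict}
The prefix closure of $\{1^i0^{\exp_n(i)}\mid i\in\mathbb N\}$ is not a level $n$
language. Hence no level $n$ graph, finitely branching or not, has the same path
labels as the level $n+1$ tree used in \cite{KP}.
\end{corollary}

One would like the pumped words to extend one another, as they do for context-free
languages. Asada and Kobayashi \cite{AK17} proposed the following statement: every
infinite level $n$ language contains a chain $w_0\sqsubset w_1\sqsubset\cdots$
with $|w_i|\leq\exp_{n-1}(ci+d)$ for constants $c,d$. They proved it for $n\leq3$,
and for all $n$ under a conjectured higher-order version of Kruskal's tree
theorem. Our second result is that the statement is false.

\begin{theorem}\label{thm:chains}
For every sufficiently large $n$ there is an infinite level $n$ language
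$L\subseteq a^*b^*$ in which every chain $w_0\sqsubset w_1\sqsubset\cdots$
satisfies $|w_i|\geq\exp_{n-1}(i^{1.05})$ for almost all $i$.
\end{theorem}

Since $L\subseteq a^*b^*$, it does not help to compare letter counts instead of
subwords. Theorem~\ref{thm:chains} also refutes the tree version of the statement
and both conjectures of \cite[Section 2.3]{AK17}. Proposition~\ref{prop:anti}
gives a short direct counterexample to the conjectures. Finally, one cannot demand
$u=\mk(w)$ in Theorem~\ref{thm:main}, even with a polynomial in place of
$(m+1)\cdot C$.

\begin{proposition}\label{prop:exact}
For every sufficiently large $n$ and every $r$, some level $n$ language $L$
contains infinitely many words $w$ such that $|w|\geq\exp_{n-1}(|\mk(w)|^r)$ and
only finitely many words of $L$ have the marked part $\mk(w)$.
\end{proposition}

We do not determine the least $n$ for which Theorem~\ref{thm:chains} holds. We
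also leave open whether the statement of Asada and Kobayashi becomes true if only
the lengths of the $w_i$ have to increase.

\subsection{Related Work}

The level $2$ languages are the indexed languages, for which there are the lemmas
of Hayashi \cite{Hay} and Gilman \cite{Gil}. Kobayashi \cite{Kob} reproved the
strictness result of \cite{KP} for trees by a pumping lemma for deterministic
schemes. Strictness for word languages follows from Engelfriet's complexity
argument; this observation of Kartzow is reported in \cite{AK17}. A variation of
the statement of Asada and Kobayashi holds on level $4$ \cite{AK18}.

Closest to Theorem~\ref{thm:main} is Parys's type system for the finiteness
problem \cite{Par}, which builds on \cite{CPSW}. It finds loops that increase the
length of a word, but it does not keep the number of marked letters bounded at the
same time. We use it to make the words grow. Our Lemma~\ref{lem:thin} adapts its
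idea of selecting one path for each order.

Uezato \cite{Uez} recently constructed collapsible pushdown languages that are not
context-sensitive. The pools of Section~\ref{sec:programs} appear there, together
with the observation that a final inspection of their contents certifies all
earlier steps. Proposition~\ref{prop:exact} is a direct application of this
technique. Theorem~\ref{thm:chains} needs two further ingredients: an inspection
that works through the length of the output alone, and a counter that tolerates
errors.

\section{Collapsible Pushdown Languages}

For collapsible pushdown systems and their graphs we refer to \cite{KP}. Words are
accepted by final control states. Clearly, the level $n$ languages are closed
under erasing letters and under intersection with regular languages. We work with
an equivalent class of grammars.

\begin{definition}
\emph{Sorts} are built from $o$ by $\to$. We set $\ord(o)=0$ and
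$\ord(\alpha\to\beta)=\max(\ord(\alpha)+1,\ord(\beta))$. \emph{Terms} are simply
typed $\lambda$-terms that may contain nonterminals, letters (of sort $o$),
concatenations $P\cdot Q$ of terms of sort $o$, and choices $P+Q$ between terms of
equal sort. The \emph{complexity} of a term is the greatest order of a subterm. A
\emph{tree} is a term built from letters by concatenation. Its \emph{yield} is the
word formed by its leaves.

A \emph{grammar of order $N$} has a start nonterminal of sort $o$ and finitely
many rules $X\to P$, where $P$ is a closed term of complexity at most $N$ and of
the same sort as $X$. A closed term of sort $o$ \emph{generates} the trees to
which it reduces by outermost $\beta$-reductions, applications of rules, and
resolutions of choices.
\end{definition}

We use three published results. The first combines the equivalence of collapsible
pushdown systems and recursion schemes \cite{HMOS,CS} with
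\cite[Theorems 4 and 5]{AK16}.

\begin{theorem}\label{thm:grammar}
$L$ is a level $n$ language if and only if $L\setminus\{\varepsilon\}$ is the set
of yields of the trees generated by a grammar of order $n-1$.
\end{theorem}

From now on $N=n-1$. The second result lists the properties of the type system of
\cite{Par} that we need.

\begin{theorem}[\cite{Par}]\label{thm:types}
Consider terms of complexity at most $N$ without nonterminals and with choices
only at sort $o$. There is a type system with judgments
$\Gamma\vdash P:\tau\triangleright c$, where $\tau$ ranges over a finite set for
each sort and $c\in\mathbb N$ is a \emph{counter}, and there is a type $\rho$ of
sort $o$, such that the following holds.
\begin{enumerate}
\item The premises of a rule concern immediate subterms, and its applicability
does not depend on the counters. The counter of the conclusion is the sum of the
counters of the premises plus a nonnegative increment, which is determined by the
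types and bounded in terms of the sorts. The rule for a choice has one premise and
increment $0$. For closed terms, $\Gamma$ is irrelevant.
\item For each immediate subterm, at most one premise has a positive counter.
\item If $\vdash P:\rho\triangleright c$, then $P$ generates a tree with at least
$c$ nodes. If $P$ generates a tree with $s$ nodes, then
$\vdash P:\rho\triangleright c$ for some $c$ with $s\leq\exp_N(c)$.
\end{enumerate}
\end{theorem}

Item 1 is read off the rules; as noted in \cite{Par}, an argument need not be
given the same type twice. Item 3 is soundness and completeness in the
quantitative form recorded in \cite[Section 3]{AK17}. Item 2 concerns only
arguments of applications.\footnote{In the terminology of \cite{Par}, induction on
derivations shows that a counter is $0$ unless the marker of order $N-1$ belongs
to the derived type or to one of its argument types. The latter is impossible for
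a term of order below $N$, and the premises of the application rule have disjoint
sets of markers.}

The third result is $\mu$-calculus reflection, applied to the tree of runs. It is
needed only for Corollary~\ref{cor:KP}.

\begin{theorem}[\cite{BCOS}]\label{thm:refl}
For every level $n$ system and every $\mu$-calculus property of its
configurations, there is a level $n$ system that simulates its runs and records in
the control state whether the current configuration has the property.
\end{theorem}

\section{Proof Structure}

Theorem~\ref{thm:main} follows by Higman's lemma from the next statement.

\begin{theorem}\label{thm:bounded}
For every grammar of order $N$ there is a constant $C$ with the following
property. If the grammar generates a tree with $m$ marked leaves and at least
$\exp_N((m+1)\cdot C)$ leaves in total, then it generates arbitrarily large trees
with at most $\exp_N(2^Nm)$ marked leaves.
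\end{theorem}

It is not enough to pump a part of a derivation that contains no marked letter,
because that part may copy marked letters produced elsewhere. Nor can we avoid all
steps that copy a term containing marked letters. Different copies may produce
different letters, so the number of such steps is not bounded in terms of $m$.

The proof has three parts. First, we write the derivation as a linear term and
single out at most $2^Nm$ \emph{essential} nodes. They can be recognised locally
from a finite decoration. Second, we fold the linear term into an ordinary term
with choices. Repeating a context without essential nodes in this term keeps the
number of marked letters bounded. These two parts are in Section~\ref{sec:dec} and
Appendix~\ref{app:dec}. Third, Theorem~\ref{thm:types} provides such a context
whose repetition makes the trees grow (Appendix~\ref{app:main}).

For Theorem~\ref{thm:chains} we construct a language
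$\{a^{f(k)}b^{\exp_N(k)}\mid k\geq1\}$ in which $f$ oscillates with the reversed
binary expansion of $k$. The construction is in Section~\ref{sec:programs}, and
its analysis is in Appendices \ref{app:comb} and \ref{app:chains}.

\section{Decorated Instances}\label{sec:dec}

We use the standard linear approximations of terms (see, e.g., \cite{TAO}).

\begin{definition}
\emph{Linear types} and \emph{linear terms} are given by
\begin{align*}
\sigma&::=o\mid[\sigma_1,\dots,\sigma_k]\to\sigma,\\
R&::=a\mid R\cdot R\mid x\mid\lambda[x_1,\dots,x_k].R\mid R[R_1,\dots,R_k],
\end{align*}
where $k\geq0$, every variable is used exactly once, and terms are typed in the
obvious way. The entries of a list in a type are its \emph{slots}.

The \emph{instances} of a term are linear terms defined inductively. A letter is
its own instance, an instance of a variable $x$ is a copy of $x$, and
concatenation is treated componentwise. An instance of $\lambda x.P$ is
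$\lambda[x_1,\dots,x_k].R$, where $R$ is an instance of $P$ and the $x_i$ are the
copies of $x$ in $R$. An instance of $PQ$ is $R[R_1,\dots,R_k]$, where $R$ is an
instance of $P$ and the $R_i$ are instances of $Q$. An instance of a choice is an
instance of a summand. An instance of a nonterminal is an instance of one of its
right-hand sides.
\end{definition}

\begin{lemma}\label{lem:inst}
A closed term of sort $o$ generates a tree if and only if one of its instances
reduces to this tree.
\end{lemma}

Each subterm of an instance keeps the sort, and hence the order, of the term that
it instantiates. A \emph{fork of order $0$} is a concatenation node. A \emph{fork
of order $j>0$} is an application node whose function part has order $j$. A fork
has two \emph{sides}: its two operands, or its function part and its list of
arguments.

Let $R$ be a closed instance of sort $o$. Put $R^N=R$, and obtain $R^j$ from
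$R^{j+1}$ by contracting redexes with an abstraction of order $j+1$ as long as
possible. As usual, all subterms of $R^j$ have order at most $j$, and $R^0$ is a
tree. Linear reduction neither copies nor discards arguments. We therefore regard
the nodes of $R^j$ as nodes of $R$. The forks of $R^j$ are the forks of $R$ of
order at most $j$.

\begin{definition}
Let $W_0$ be the set of marked leaves of $R$. Let $W_{j+1}$ consist of $W_j$ and
of those forks of $R^j$ that have, in $R^j$, a node of $W_j$ on each side. The
nodes in $W_N$ are \emph{essential}. A set of nodes is \emph{thin} in a linear
term if it meets at most one argument of each application.
\end{definition}

A set of $s$ nodes in a tree spans at most $s$ branching nodes. Thus
$|W_N|\leq2^N|W_0|$. In the other direction we have the following.

\begin{lemma}\label{lem:thin}
Some set $Z\subseteq W_N$ is thin in $R$ and satisfies $|W_0|\leq\exp_N(|Z|)$.
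\end{lemma}

Next we recognise the essential nodes without performing any reduction.

\begin{definition}\label{def:dec}
A \emph{decoration} of $R$ assigns a set of \emph{flags} from $\{0,\dots,N-1\}$ to
every subterm and to every slot in the type of every subterm. Types that must
agree by the typing rules must carry the same flags. Moreover, the following holds
for each $j<N$.
\begin{enumerate}
\item Every marked leaf has flag $j$.
\item A subterm with flag $j$ passes it to its parent, unless it is an argument of
a fork of order greater than $j$. In that case it passes the flag to the
corresponding slot in the type of the function part.
\item At an abstraction of order greater than $j$, a slot with flag $j$ passes it
to the corresponding variable.
\item If a fork of order at most $j$ has a child with flag $j$ on each side, then
it has the flags $j+1,\dots,N-1$.
\end{enumerate}
A fork is \emph{special} if it satisfies the premise of item 4 for some $j<N$.
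\end{definition}

All conditions are monotone implications, so there is a least decoration.

\begin{lemma}\label{lem:dec}
In the least decoration, the special forks are exactly the essential forks.
Consequently, essential forks are special in every decoration.
\end{lemma}

Now fix a grammar of order $N$ and an instance $R$ of its start symbol, with the
least decoration. The \emph{shape} of a decorated type is obtained by replacing
each list of slots by the set of their kinds. Here the \emph{kind} of a slot
consists of its flags and the shape of its type. Each sort has finitely many
shapes. We turn a shape $\{e_1,\dots,e_r\}\to\theta$ into a sort by taking one
argument for each kind $e_i$, in a fixed order. This does not increase the order.

\begin{definition}
The \emph{folding} $\fold R$ is the term obtained from $R$ as follows. At each
abstraction, identify the variables of equal kind. At each application, pass one
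argument for each kind, namely the sum of the folded arguments of that kind.

A \emph{port} is a subterm of $R$ that instantiates an occurrence of a
nonterminal. Its \emph{label} consists of this nonterminal, its shape and its
flags. If it instantiates several nonterminals, because of rules such as $X\to Y$,
we take the outermost one.
\end{definition}

The term $\fold R$ has no nonterminals, has complexity at most $N$, and uses sorts
from a finite set that depends only on the grammar. Ports are closed. If a port
$v'$ lies inside a port $v$ with the same label, we write
$\fold R=\mathcal C[\mathcal D[P]]$ with $P=\fold{v'}$ and
$\mathcal D[P]=\fold v$, and we put $M_i=\mathcal C[\mathcal D^i[P]]$.

\begin{lemma}\label{lem:fold}
The term $\fold R$ generates $R^0$. Suppose that $v$ and $v'$ contain the same
essential nodes. Then every tree generated by some $M_i$ is generated by the
grammar and has at most $\exp_N(|W_N|)$ marked leaves.
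\end{lemma}

\section{A Family of Programs}\label{sec:programs}

We describe the counterexamples as imperative programs. Let $\oplus$ stand either
for $+$ or for concatenation. Let $\cmd{nil}$ be a nonterminal without rules in
the first case, and a dummy letter $e$ in the second. A \emph{pool} is a list
$v_1,\dots,v_r$ of values of some sort $\nu$. It is represented by the term
$\lambda g.\,gv_1\oplus\dots\oplus gv_r\oplus\cmd{nil}$ of sort $(\nu\to o)\to o$.
Appending an entry to a pool is definable.

A program has finitely many variables $\bar x$ of sorts $\alpha_1,\dots,\alpha_r$.
A \emph{continuation} $c$ has sort $\kappa=\alpha_1\to\dots\to\alpha_r\to o$, and a
\emph{command} has sort $\kappa\to\kappa$. We use the following commands.
\begin{itemize}
\item An assignment calls $c$ with modified arguments. Sequencing is composition.
\item Branching between $P$ and $Q$ is
$\lambda c\bar x.\,Pc\bar x\oplus Qc\bar x$, also written $P\oplus Q$.
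\item ``Pick $v$ from the pool $X$ and run $P$'' is
$\lambda c\bar x.\,X(\lambda v.\,Pc\bar x)$. The entry stays in $X$. Picking from
an empty pool aborts the execution.
\item ``Repeat $P$ $s$ times'' is the Church numeral $s$ applied to $P$.
\item ``Choose numerals $s,s'$ with $s+s'=k$ and run $P$'' is
$J^k(\lambda ss'.P)\,0\,0$, where
$Jp=\lambda ss'.\,p\,(s+1)\,s'\oplus p\,s\,(s'+1)$.
\end{itemize}
If $\oplus$ is $+$, a program generates the outputs of its executions. If $\oplus$
is concatenation, it generates a single tree, which lists the outputs of all
executions together with some letters $e$.

A program with a parameter $k$ needs $k$ as a Church numeral of finitely many
sorts. A nonterminal can keep all these numerals as arguments and increment them
together. For $N\geq3$ it can also keep an argument $F$ of order $N-1$, which
starts as the numeral $2$ and is repeatedly replaced by $F\circ F$. Let
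$\cmd{tower}(F)=F\,2\cdots2\,(\lambda y.\,y\cdot y)\,b$, with $N-3$ numerals $2$
of decreasing orders. After $k$ replacements its yield is $b^{\exp_N(k)}$. Such a
grammar has order $N$ as soon as $N$ exceeds the complexity of the program.

\begin{proof}[of Proposition~\ref{prop:exact}]
Let $\oplus$ be $+$, let $d=2r+2$, and mark all letters except $b$. The program
chooses $k\geq1$. It starts with empty pools $X_1,\dots,X_{d-1}$ and with
$\#a,\#a^2,\dots,\#a^k$ in $X_d$.

A \emph{step} builds new pools $X'_1,\dots,X'_d$, which then replace the old ones.
It chooses $i<d$ and copies an entry from some $X_j$ with $j>i$ to $X'_i$. Then,
$k-1$ times, it copies an entry from some $X_j$ to some $X'_{j'}$, where $j=j'$ or
$j,j'>i$. Each step also replaces $F$ by $F\circ F$. After any number $T$ of
steps, the program outputs $\$^k$, then $k$ entries picked from the pools, and
then $\cmd{tower}(F)$. The orders of its sorts do not depend on $d$.

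Suppose that the marked part of the output is
$u_k=\$^k\#a\#a^2\cdots\#a^k$. A lost value never returns, so every step has
copied each of the $k$ entries exactly once. Hence every step has increased the
vector of pool sizes lexicographically. This bounds $T$, and so only finitely many
words have the marked part $u_k$. On the other hand, a step can always pass to the
lexicographic successor, so $T=\binom{k+d-1}{d-1}-1$ is possible. For large $k$
this exceeds $(3k^2)^r\geq|u_k|^r$.\qed
\end{proof}

From now on $\oplus$ is concatenation. We use two pools $X$ and $Y$ with $K$
entries in total, and we call the length $x$ of $X$ the \emph{state}. The command
$\cmd{move}(y,x')$ picks $y$ times from $X$ and then $K-y$ times from $Y$. The
first $x'$ picked entries form the new $X$, and the others form the new $Y$. Its
\emph{mismatch} is $\delta=|x-y|$. After this move, and after all later ones, the
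number of distinct values in the two pools is at most
\begin{equation}\label{eq:loss}
\min(x,y)+\min(K-x,K-y)=K-\delta.
\end{equation}

The conjectures of \cite{AK17} assert that there are quasi-orders $\preceq$ on the
closed simply typed terms of each sort, over a ranked alphabet and modulo
$\beta\eta$, that are compatible with application and coincide with homeomorphic
embedding on trees. The first conjecture requires them to be well-quasi-orders.
The second requires that for all $t,s$ there be $i,j>0$ with
$t^is\preceq t^{i+j}s\preceq t^{i+2j}s\preceq\cdots$. Each implies that two
different Church numerals of any given sort are comparable.

\begin{proposition}\label{prop:anti}
For any such quasi-orders, the Church numerals of a certain sort of order $5$ form
an antichain. Hence both conjectures are false.
\end{proposition}
\begin{proof}
We use a binary symbol $\#$ and unary symbols $a,b$, besides concatenation and
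$e$. With the two variables $X,Y$ of sort $(o\to o)\to o$, numerals that iterate
commands have order $5$. Let $i\preceq j$ and fix $K>\max(i,j)$. Let $P$ be the
command that branches over $\cmd{move}(y,y+1)$ for $0\leq y<K$. Start with $X$
empty and with the values $a^sb^{K-s}e$, $1\leq s\leq K$, in $Y$. Finish with the
output $\#\,(X(\lambda v.v))\,(Y(\lambda v.v))$. The tree produced by $P^i$ must
embed into the tree produced by $P^j$.

The former has a node $\#$ with $i$ of the values on its left and the other $K-i$
on its right. No value embeds into another one. So some execution of $P^j$ ends
with these values in $X$ and $Y$, respectively. By \eqref{eq:loss} it has no
mismatch, and thus it ends in state $j$. Hence $i\leq j$ and $K-i\leq K-j$, that
is, $i=j$.\qed
\end{proof}

In this proof $K$ depends on $i$ and $j$. In a fixed grammar, $K$ grows with the
number of iterations, and the additional entries leave room for small mismatches.
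Theorem~\ref{thm:chains} therefore needs a counter that survives them.

Let $k\geq1$, $H=3k+3$ and $K=H-1$. For $d\in\{0,1\}$ and $0\leq y\leq K$ put
$\varphi_d(y)=\lfloor y/3\rfloor+2d(k+1)$. Define
\begin{align*}
\cmd{push}_d&:\quad\text{choose }y\leq K;\ \cmd{move}(y,\varphi_d(y)),\\
\cmd{pop}_d&:\quad\text{choose }y\leq K;\ \cmd{move}(\varphi_d(y),y),\\
\cmd{check}_{i+1}&:\quad(\cmd{pop}_0;\cmd{check}_i;\cmd{push}_0)\oplus
(\cmd{pop}_1;\cmd{check}_i;\cmd{push}_1),\\
\cmd{tick}&:\quad\text{choose }j\leq k;\ \cmd{pop}_1^j;\ \cmd{pop}_0;\
\cmd{check}_k;\ \cmd{push}_1;\ \cmd{push}_0^j,
\end{align*}
where $\cmd{check}_0$ does nothing. These commands are definable uniformly in $k$.
We choose $y$ as $3s+r$ with $s+s'=k$ and $r\in\{0,1,2\}$. The numbers $y$ and
$\varphi_d(y)$ cut the $K$ picks into three blocks, each with a fixed source and
target pool. The blocks have lengths $s$, $2s+r$, $3s'+2-r$ if $d=0$, and $3s+r$,
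$2s'+2-r$, $s'$ if $d=1$. The command $\cmd{check}_k$ is a $k$-fold iteration on
commands.

The values are the points $s$ of the grid $G_k=\{0,\dots,k\}^3$. A point is stored
as the tuple $\lambda h.\,h\,s_1s_1's_2s_2's_3s_3'$ of numerals, where
$s_i+s_i'=k$. The command ``earn $g$'' is
$\lambda c\bar x.\,g\,(\lambda y.\,y\cdot y)\,(c\bar x)$. It repeats the remaining
output $2^g$ times. To \emph{score} a pool, we loop over all $t\in G_k$, pick a
point $s$ from the pool, and earn
\begin{equation}\label{eq:earn}
\sum_{i=1}^3(s_is_i'+ks_i'+2s_it_i)=3k^2+\|t\|^2-\|s-t\|^2 .
\end{equation}
The left-hand side is definable on numerals. The right-hand side shows that a pool
earns more if it contains many well-spread points. For a constant $\mu$ fixed in
Appendix~\ref{app:chains}, our program is the following.
\begin{enumerate}
\item Let $X$ be empty and fill $Y$ with $K$ arbitrary points.
\item Repeat $\cmd{tick}$ $k$ times.
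\item Choose $y\leq K$ and perform $\cmd{move}(y,y)$.
\item Score the union of $X$ and $Y$ $\mu$ times.
\item Fill a new pool with $K+y$ arbitrary points, score it, and output $a$.
\end{enumerate}
The resulting tree has $f(k)$ letters $a$, where $f(k)$ is the sum of $2^g$ over
all complete executions and $g$ is the total amount that the execution earns.
After erasing $e$, Theorem~\ref{thm:grammar} shows that
\begin{equation}\label{eq:L}
L=\{a^{f(k)}b^{\exp_{n-1}(k)}\mid k\geq1\}
\end{equation}
is a level $n$ language for all sufficiently large $n$. This is the language of
Theorem~\ref{thm:chains}.

\appendix

\section{Decorated Instances---Proofs}\label{app:dec}

\begin{proof}[of Lemma~\ref{lem:inst}]
Consider a head step from $(\lambda x.P)Q\bar Q$ to $P[Q/x]\bar Q$. Contracting
the head redex turns an instance of the first term into a smaller instance of the
second. Every instance of the second term arises in this way: collect the
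instances of the substituted copies of $Q$ in a list. The instances of a term with
a choice or a nonterminal at its head are those of its possible reducts. The two
directions now follow by induction on the generating reduction and on the
instance, respectively.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:thin}]
We construct sets $Z_j\subseteq W_j$ that are thin in $R^j$ and satisfy
$|Z_j|\leq2^{|Z_{j+1}|}$. Put $Z_0=W_0$. It is thin because $R^0$ has no
applications.

Given $Z_j$, add to it all forks of $R^j$ that have a node of $Z_j$ on each side.
The resulting set lies in $W_{j+1}$. Since $Z_j$ is thin, this set forms a tree of
degree at most two under the ancestor relation of $R^j$. Let $Z_{j+1}$ be a
longest branch of this tree. Then $|Z_j|\leq2^{|Z_{j+1}|}$.

It remains to show that $Z_{j+1}$ is thin in $R^{j+1}$. Let $S_1,S_2$ be two
arguments of one application in $R^{j+1}$. They have order at most $j$. So neither
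is ever the abstraction of a contracted redex on the way to $R^j$, and both
persist as subterms, which keep those of their nodes that survive.

Every abstraction that binds a free variable of $S_1$ has $S_2$ in its body, and
reduction preserves this property. Hence $S_2$ is never substituted into $S_1$.
Likewise $S_1$ is never substituted into $S_2$. They are therefore disjoint
subterms of $R^j$. As $Z_{j+1}$ lies on one branch of $R^j$, it cannot meet
both.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:dec}]
We show the following by induction on $j<N$. In the least decoration, a child of a
fork of order at most $j$ has flag $j$ if and only if the corresponding subterm of
$R^j$ contains a node of $W_j$. The lemma then follows from the definition of
$W_N$.

By the induction hypothesis, the nodes that receive flag $j$ from items 1 and 4 of
Definition~\ref{def:dec} are exactly those of $W_j$. Consider the directed graph
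whose vertices are the subterms and the slots, where slots are identified as the
typing rules demand. Its edges are the implications of items 2 and 3 for this $j$.
A vertex has flag $j$ if and only if it is reachable from $W_j$.

Take a redex whose abstraction has order greater than $j$. It contributes the path
from the body through the abstraction to the application. For each argument, it
also contributes the path from that argument through its slot to its variable. On
each of these paths, only the first vertex can have other incoming edges or belong
to $W_j$, and only the last can have other outgoing edges. Contracting the redex
shrinks each path to one vertex. The identifications among the remaining slots do
not change, since each variable has the type of its argument and the body has the
type of the application. Thus reachability is preserved.

When we arrive at $R^j$, the edges are just those from children to parents. This
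proves the claim.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:fold}]
Split every list in $R$ and in its types according to kinds, keeping the order
within each kind. This gives an instance of $\fold R$ that reduces to $R^0$. So
$\fold R$ generates $R^0$ by Lemma~\ref{lem:inst}.

Now take an instance of $M_i$ that reduces to a tree $t$. Undo the splitting:
concatenate the lists that stem from one list of $R$, and restore the empty lists.
Since $v$ and $v'$ have the same shape, this is done consistently in all types. We
obtain a linear term $S$ that reduces to $t$. Since $v$ and $v'$ instantiate the
same nonterminal, $S$ is an instance of the start symbol. Hence the grammar
generates $t$.

Give each subterm of $S$ the flags of the subterm of $R$ from which it stems, and
give each slot the flags of its kind. The children of a node of $S$ stem from
children of its origin in $R$, on the same sides and with the same kinds. The only
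exception is that $v$ and $v'$ may stand for each other, and these have the same
flags. Hence all implications of Definition~\ref{def:dec} hold in $S$. Moreover, a
special fork of $S$ stems from a special fork of $R$. By Lemma~\ref{lem:dec},
every essential node of $S$ stems from an essential node of $R$.

The context $\mathcal D$ contains no essential node of $R$, so each of them occurs
only once in $M_i$. Two nodes of $S$ that instantiate the same node of $M_i$ lie
in different arguments of one application. A thin set of essential nodes of $S$
therefore has at most $|W_N|$ elements. Lemma~\ref{lem:thin}, applied to $S$,
bounds the number of marked leaves of $t$ by $\exp_N(|W_N|)$.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}[of Theorem~\ref{thm:bounded}]
Let $R$ be an instance of the start symbol that reduces to the given tree. Then
$|W_N|\leq2^Nm$. In $\fold R$ we read a sum $Q_1+\dots+Q_s$ of higher sort as
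$\lambda\bar y.\,Q_1\bar y+\dots+Q_s\bar y$. This changes neither the generated
trees nor the bound on the complexity. By Theorem~\ref{thm:types} there is a
derivation of $\vdash\fold R:\rho\triangleright c$ with $c\geq(m+1)\cdot C$.

By items 1 and 2 of that theorem, each occurrence of a subterm has at most one
judgment with a positive counter. Call a port $v$ \emph{positive} if $\fold v$ has
such a judgment, and let $c(v)$ be its counter. The \emph{successors} of $v$ are
the maximal positive ports strictly inside $v$.

Between a port and the next ports, $R$ instantiates a single right-hand side. So
this part of $\fold R$ has bounded depth if choices are not counted. At a choice,
a judgment uses only one summand. Hence there is a constant $h\geq1$ such that
every positive port $v$ has at most $h$ successors, and
\begin{equation}\label{eq:succ}
0\leq c(v)-\sum_{v'\text{ successor of }v}c(v')\leq h .
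\end{equation}

The \emph{colour} of a positive port $v$ consists of its label, the type in its
positive judgment, and the set of all types derivable for $\fold v$. The number of
colours is bounded by a constant $r$. A \emph{loop} is a pair of positive ports
$v,v'$ of the same colour such that $v'$ lies inside $v$, both contain the same
essential nodes, and $c(v)>c(v')$.

Assume that there is no loop. Let $v$ be a positive port without essential nodes.
Descend from $v$, always to a successor with the greatest counter. The counters on
this path take at most $r$ values, and the last one is at most $h$. By
\eqref{eq:succ}, each is at most $2h$ times the next. Thus $c(v)\leq d$ for
$d=(2h)^r$.

Call the other positive ports \emph{busy}. The \emph{excess} of a busy port is its
counter minus the counters of its busy successors. It is at most $h(d+1)$. If the
root is busy, then $c$ is the sum of all excesses. The sets of essential nodes in
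busy ports are pairwise nested or disjoint, so there are at most $2|W_N|$
different ones. The ports with a given set form a path, on which each port but the
last has the next one as its only busy successor. The counters on this path take
at most $r$ values, so at most $r$ of its ports have nonzero excess. Altogether
\[
c\leq d+2^{N+1}m\cdot rh(d+1).
\]
This is a contradiction if $C$ is large enough.

Hence there is a loop $v,v'$. Define $\mathcal D$, $P$ and $M_i$ as in
Section~\ref{sec:dec}. The closed terms $P$ and $\mathcal D[P]$ have the same
derivable types. By substituting subderivations, every $\mathcal D^i[P]$ has all
these types too.

Let $\tau$ be the type in the positive judgments of $v$ and $v'$. In the
derivation of the positive judgment for $\mathcal D[P]$, replace all
subderivations for $P$ by derivations for $\mathcal D^i[P]$. Since $c(v)>c(v')$,
induction shows that $\mathcal D^i[P]$ has type $\tau$ with counter at least $i$.
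In the same way, $M_i$ has type $\rho$ with counter at least $i$. So $M_i$
generates a tree with at least $i$ nodes. By Lemma~\ref{lem:fold}, this tree is
generated by the grammar and has at most $\exp_N(2^Nm)$ marked leaves.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $U$ be the set of words that are the marked part of infinitely many words of
$L$. The set $U{\downarrow}$ of their subwords is regular by Higman's lemma. Hence
$L'=\{w\in L\mid\mk(w)\notin U{\downarrow}\}$ is a level $n$ language. Let
$C\geq1$ be the constant of Theorem~\ref{thm:bounded} for a grammar of $L'$.

Let $w$ be as in the statement. If $w\in L'$, then infinitely many words of $L'$
have a bounded number of marked letters. Infinitely many of them have the same
marked part. This part belongs to $U$, which contradicts the definition of $L'$.
Hence $\mk(w)\in U{\downarrow}$.\qed
\end{proof}

\begin{proof}[of Corollaries~\ref{cor:KP} and \ref{cor:strict}]
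Let $L\subseteq1^*0^*$ be a level $n$ language that contains only finitely many
words $1^m0^\ell$ for each $m$. Mark the letter $1$. By Theorem~\ref{thm:main},
all these words satisfy $\ell<\exp_{n-1}((m+1)\cdot C)$. This proves
Corollary~\ref{cor:strict}.

For Corollary~\ref{cor:KP}, call a configuration \emph{$q$-finite} if only
finitely many paths of $\mathcal G$ lead from it to the state $q$. By K\H{o}nig's
lemma, this means that it starts no infinite path along which $q$ stays reachable.
This is a $\mu$-calculus property.

Let $L_q$ contain $1^m0^\ell$ if some path of length $m$ from the initial
configuration ends in a $q$-finite configuration from which a path of length
$\ell$ leads to $q$. By Theorem~\ref{thm:refl}, $L_q$ is a level $n$ language. By
finite branching, each $m$ occurs with finitely many $\ell$. The bound above
applies, and we take the greatest constant over all $q$.\qed
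\end{proof}

\section{Combinatorics for Theorem~\ref{thm:chains}}\label{app:comb}

For $t=\sum_ib_i2^i$ with binary digits $b_i$, put $\xi(t)=\sum_i2b_i3^{-i-1}$.
Thus $\xi$ orders numbers lexicographically, starting from the least significant
digit. If the lowest digit in which $t$ and $t+p$ differ is digit $i$, then
$2^i\leq p$. Hence
\begin{equation}\label{eq:sep}
|\xi(t+p)-\xi(t)|\geq3^{-i-1}\geq\frac1{3p^2}\qquad(p\geq1).
\end{equation}

\begin{lemma}\label{lem:clock}
If all mismatches in an execution of lines 1--3 are at most $\delta$, then the
number $y$ chosen in line 3 satisfies $|y-H\xi(k)|\leq12(\delta+1)$. Moreover, for
all initial points there is an execution without mismatches that loses no point.
\end{lemma}
\begin{proof}
Put $\epsilon=(\delta+1)/H$. The first claim is trivial if $\epsilon\geq1/3$.
Otherwise let $\ell\geq0$ be maximal with $3^{-\ell}>3\epsilon$. Then
$3^{-\ell}\leq9\epsilon$. Also $3^\ell<k+1$, whence $\ell\leq k$.

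Let $\psi_d(z)=(z+2d)/3$. For a binary word $u=u_0\cdots u_r$ let
$\psi_u=\psi_{u_0}\circ\dots\circ\psi_{u_r}$. The intervals $\psi_u([0,1])$ with
$|u|=\ell$ have length $3^{-\ell}$ and are at least $3^{-\ell}$ apart. Let $I(t)$
be the one given by the $\ell$ lowest digits of $t$. It contains $\xi(t)$.

We divide all states by $H$. A $\cmd{push}_d$ from $z$ to $z'$ satisfies
$|z'-\psi_d(z)|\leq\epsilon$. A $\cmd{pop}_d$ from $z$ to $z'$ satisfies
$|z-\psi_d(z')|\leq\epsilon$. A tick from $z$ to $z'$ first pops a word $u=1^j0v$
with $|v|=k$ and reaches some $\zeta\in[0,1]$. Then it pushes $u'=0^j1v$, last
digit first. Each $\psi_d$ contracts distances by the factor $3$. Summing the
errors gives
\[
|z-\psi_u(\zeta)|\leq\tfrac32\epsilon\quad\text{and}\quad
|z'-\psi_{u'}(\zeta)|\leq\tfrac32\epsilon .
\]

We claim that after $t$ ticks the state is within $\frac32\epsilon$ of $I(t)$.
This holds for $t=0$. If it holds for $z$ and $t$, then $\psi_u(\zeta)$ is within
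$3\epsilon<3^{-\ell}$ of $I(t)$. So $u$ begins with the $\ell$ lowest digits of
$t$. Then $u'$ begins with the $\ell$ lowest digits of $t+1$, and the claim holds
for $z'$. Line 3 adds an error of at most $\epsilon$. We obtain
$|y/H-\xi(k)|\leq\epsilon+\frac32\epsilon+9\epsilon\leq12\epsilon$.

For the second statement, represent $t$ by the state
$\varphi_{b_0}(\varphi_{b_1}(\cdots\varphi_{b_r}(0)))$. Leading zeros do not
matter, since $\varphi_0(0)=0$. From this state the digits of $t$ can be popped,
and those of $t+1$ pushed, without any mismatch. In every move we pick each entry
once.\qed
\end{proof}

Let $Q_k(j)$ be the minimum, over all sets $S$ of at most $j$ points of $G_k$, of
the average of $\mathrm{dist}(t,S)^2$ for $t\in G_k$. This is the classical
quantisation error. We need the following elementary estimates.

\begin{lemma}\label{lem:quant}
There are constants $c_1,c_2>0$ such that, for large $k$, $k\leq j\leq7k$ and
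$p\geq0$,
\[
c_1k^{1/3}\leq Q_k(j)-Q_k(j+1)\leq c_2k^{1/3}
\quad\text{and}\quad Q_{k+p}(j)\geq Q_k(j)-O(pk^{1/3}).
\]
\end{lemma}
\begin{proof}
Let $S$ be optimal for $j$, and let $r=\lfloor k^{2/3}/20\rfloor$. The grid
contains more than $7k$ disjoint cubes of side $5r$. One of them misses $S$. Its
central subcube of side $r$ has $r^3$ points. These are at distance at least $2r$
from $S$ and at most $\sqrt3r$ from each other. Adding one of them to $S$ lowers
the average by at least $r^5/(k+1)^3$. This gives the lower bound.

Partition the grid into at most $k/2$ boxes of diameter at most $D=O(k^{2/3})$.
One point from each box shows that $Q_k(j)\leq D^2$. Let $S$ be an optimal set of
exactly $j+1$ points, and assign each $t$ to a nearest point of $S$. Select one
point of $S$ in each box that meets $S$. At least $k/2$ points are not selected.

Deleting one of these affects only the $t$ assigned to it. Their distance $d$ to
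$S$ grows by at most $D$, so $d^2$ grows by at most $d^2+2D^2$. Summed over all
unselected points, the increases of the average are at most $3D^2$. Hence some
deletion costs at most $6D^2/k=O(k^{1/3})$. This gives the upper bound.

Finally, projecting a subset of $G_{k+p}$ onto $G_k$ does not increase its
distance to any point of $G_k$. Therefore
\[
Q_{k+p}(j)\geq\Bigl(\frac{k+1}{k+p+1}\Bigr)^3Q_k(j)\geq Q_k(j)-\frac{3pD^2}{k},
\]
which proves the last estimate.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:chains}}\label{app:chains}

Fix an integer $\mu\geq24c_2/c_1$. Let $\beta_k=4k^2+k/2$, which is the average of
$3k^2+\|t\|^2$ over $G_k$. Put $y_k=\lfloor H\xi(k)\rfloor$ and
\[
E(k)=(\mu+1)\beta_k-\mu Q_k(K)-Q_k(K+y_k).
\]

\begin{lemma}\label{lem:value}
$\log_2f(k)=(k+1)^3\bigl(E(k)+O(k^{1/3})\bigr)$.
\end{lemma}
\begin{proof}
An execution makes $O(k^2)$ moves. So it makes $O(k^3)$ picks and branchings in
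total, each with $O(k)$ options. There are thus $2^{O(k^3\log k)}$ executions, and
$\log_2f(k)$ differs from the greatest total earning by $O(k^3\log k)$.

Consider an execution whose greatest mismatch is $\delta$. By \eqref{eq:loss} and
\eqref{eq:earn}, its earning divided by $(k+1)^3$ is at most
\[
(\mu+1)\beta_k-\mu Q_k(K-\delta)-Q_k(K+y).
\]
For large $k$ we have $\delta\leq K\leq4k$. Lemmas \ref{lem:clock} and
\ref{lem:quant} give
\begin{align*}
Q_k(K-\delta)-Q_k(K)&\geq c_1k^{1/3}\min(\delta,2k)\geq c_1k^{1/3}\delta/2,\\
|Q_k(K+y)-Q_k(K+y_k)|&\leq c_2k^{1/3}(12\delta+13).
\end{align*}
By the choice of $\mu$, the expression above is at most $E(k)+13c_2k^{1/3}$.

Conversely, take the execution without mismatches from Lemma~\ref{lem:clock}. Use
optimal sets of points in lines 1 and 5, and pick nearest points when scoring. It
earns at least $(k+1)^3(E(k)-13c_2k^{1/3})$.\qed
\end{proof}

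\begin{lemma}\label{lem:drop}
Let $k$ be large and $1\leq p\leq k^{1/10}$. If $\xi(k+p)<\xi(k)$, then
$f(k+p)<f(k)$.
\end{lemma}
\begin{proof}
Put $k'=k+p$ and $K'=K+3p$. We have $\beta_{k'}-\beta_k=O(pk)$. By \eqref{eq:sep},
$K'+y_{k'}\leq K+y_k-k/p^2+O(p)$. Lemma~\ref{lem:quant} yields
\begin{align*}
Q_{k'}(K')&\geq Q_k(K)-O(pk^{1/3}),\\
Q_{k'}(K'+y_{k'})&\geq Q_k(K+y_k)+c_1k^{4/3}/p^2-O(pk^{1/3}).
\end{align*}
Moreover, $(k'+1)^3/(k+1)^3=1+O(p/k)$ and $E(k')=O(k^2)$. By
Lemma~\ref{lem:value},
\[
\frac{\log_2f(k')-\log_2f(k)}{(k+1)^3}\leq-\frac{c_1k^{4/3}}{p^2}+O(pk).
\]
This is negative for large $k$, because $p^3\leq k^{3/10}=o(k^{1/3})$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:chains}]
A chain in the language \eqref{eq:L} is given by numbers $k_0<k_1<\cdots$ with
$f(k_0)\leq f(k_1)\leq\cdots$. Let $r$ be large and $h=\lfloor r/20\rfloor$. Cut
the interval $[2^r,2^{r+1})$ into consecutive blocks of length
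$4^h\leq2^{r/10}$. By Lemma~\ref{lem:drop}, $\xi(k_i)$ increases along the chain
within each block.

Write the position of $k_i$ in its block as $2^hs+t$ with $0\leq s,t<2^h$. Since
$k_i$ increases, $s$ never decreases. Since $\xi(k_i)$ increases, $\xi(t)$ never
decreases. Each of the two takes at most $2^h$ values, and one of them changes in
every step. So a block contains at most $2^{h+1}$ of the $k_i$.

It follows that $[2^r,2^{r+1})$ contains at most $2^{r-h+1}=O(2^{19r/20})$ of
them. Summing over $r$ gives $i=O(k_i^{19/20})$. Since $20/19>1.05$, we have
$k_i\geq i^{1.05}$ for almost all $i$. The theorem follows from
$|w_i|\geq\exp_{n-1}(k_i)$.\qed
\end{proof}

\end{document}
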